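\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\PM}{\operatorname{pm}}

\title{The complexity of graphical functions and Feynman periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We determine for which minor-closed families of graphs one can calculate graphical functions and Feynman periods in polynomial time.
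In every dimension $d\geq3$ we give a deterministic algorithm that calculates $N$ digits for a graph of size $n$ and treewidth $k$ in time $(n+N)^{O(k+1)}$.
It requires no knowledge of a function space.
Conversely, in four dimensions it is \#P-hard to calculate the period of a primitive graph up to an error of one, even if the removal of one vertex leaves a planar graph of valence at most four.
Hence, unless all counting problems in \#P can be solved in polynomial time, a minor-closed family is tractable in four dimensions if and only if it omits a planar graph.
Under the counting version of the strong exponential time hypothesis the exponent of the algorithm is optimal up to a constant factor.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Graphical functions and periods}
Fix an integer dimension $d=2\lambda+2\geq3$. Let $G$ be a graph with three labeled vertices $0,1,z$, which are placed in a plane $\CC\subset\RR^d$.
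For an edge $e=uv$ write $Q_e=Q_{uv}=\|x_u-x_v\|^2$. O. Schnetz \cite{GF} introduced the graphical function
\begin{equation}\label{fdef}
f_G(z)=\Bigg(\prod_{v\notin\{0,1,z\}}\int_{\RR^d}\frac{\dd^dx_v}{\pi^{d/2}}\Bigg)\prod_e\frac1{Q_e^\lambda}.
\end{equation}
If the vertex $z$ is isolated, the integral is a number, the period $P(G)$. In this case we omit $z$.

We call a graph with $V$ vertices primitive if it has $2V-2$ edges and every proper subgraph with $V'\geq2$ vertices has at most $2V'-3$ edges.
In four dimensions the period of a primitive graph converges and does not depend on the choice of 0 and 1.
These periods are the scheme independent contributions to beta functions and anomalous dimensions.

\subsection{Calculating periods}
Since the work of Broadhurst and Kreimer \cite{BK}, who identified periods from their digits, a basic question has been which of the integrals (\ref{fdef}) can be calculated.

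The exact methods rest on polylogarithms. They cover graphs of vertex-width three \cite{Br}, the `constructible' graphs of \cite{GF}, and many further graphs \cite{PS}, \cite{BS}.
For the wheels \cite{B2} and the zig-zags \cite{ZZ} they end in closed formulae. In general they work in spaces whose dimension grows exponentially with the loop order,
and from eight loops on one meets geometries which lie outside these spaces \cite{BD}.

Numerical methods apply to all graphs. Tropical sampling \cite{Bo1} reaches high loop orders with few digits, and sinc sums \cite{Ea} reach many digits at low loop orders.
For a fixed semi-algebraic volume, Picard-Fuchs equations produce digits quickly \cite{LMS}. As noted in \cite{Bo2}, the available general algorithms for individual Feynman integrals
are exponential in the size of the graph.

In this article we ask for a running time which is polynomial in the size of the graph and in the number of digits simultaneously.
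The input is a graph $G$ for which (\ref{fdef}) converges, a point $z\in\QQ(\ii)\backslash\{0,1\}$, and an integer $N\geq0$.
The size $n$ is the number of vertices and edges of $G$ plus the binary length of $z$. To calculate $N$ digits means to return a rational number
which differs from $f_G(z)$ by at most $2^{-N}$. Time is counted in bit operations, and polynomial time means polynomial in $n+N$.

\subsection{Treewidth}
To eliminate a vertex of a graph means to join all its neighbors and to delete it. The treewidth is the least $k$ such that the vertices can be eliminated one by one,
each having at most $k$ neighbors when it is deleted. Equivalently, it is the least width of a tree decomposition \cite{Cy}. We call $G\backslash\{0,1,z\}$ the core of $G$.

\begin{thm}\label{algthm}
For every $d\geq3$ there is a deterministic algorithm that calculates $N$ digits of $f_G(z)$ in time
$$(n+N)^{O(k+1)},$$
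where $k$ is the treewidth of the core of $G$.
\end{thm}

\begin{ex}
Constructible graphs have treewidth at most four, so their digits can be calculated in polynomial time.
The same holds for fishnets of fixed width, on a strip or on a torus, and in odd as well as even dimensions whenever the integral converges.
Planar graphs have treewidth $O(\sqrt n)$, which gives the subexponential bound $(n+N)^{O(\sqrt n)}$.
\end{ex}

For finite sums, elimination along a tree decomposition is classical \cite{De}. It was recently applied to lattice sums over graphs in \cite{BR}.
In our case the integrand is singular and the domain is not compact, and a lattice that resolves $N$ digits has exponentially many points.
We show that every partial integral can nevertheless be stored in a small table. The reason is a positivity property of Feynman integrals, complete monotonicity,
which is used numerically in a different way in \cite{DHR}.

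\subsection{Hardness}
A problem is \#P-hard if every counting problem in \#P can be solved in polynomial time with the help of an oracle for it.
The standard example is counting the perfect matchings of a graph \cite{Va}.

\begin{thm}\label{hardthm}
Let $d=4$. It is \#P-hard to calculate $P(G)$ up to an error of one. This holds for primitive graphs $G$ such that $G\backslash\{0\}$ is planar
and every vertex other than $0$ has valence three or four.
\end{thm}

The graphs in the proof belong to $\phi^4$ theory. If the vertex 0 has valence $m$, they have $m$ vertices of valence three, and they are primitive contributions to the anomalous dimension of $\phi^m$.
Their periods are exponentially large, so that an error of one corresponds to a linear number of significant digits.

A family of graphs is minor-closed if it is stable under deleting vertices and under deleting and contracting edges. For such families the two theorems leave no gap.

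\begin{cor}\label{dichotomy}
Let $d=4$ and let $\sC$ be a minor-closed family. Consider the problem of calculating $N$ digits of $f_G(z)$ for graphs with core in $\sC$.
\begin{enumerate}
\item If some planar graph is not in $\sC$, the problem can be solved in polynomial time.
\item Otherwise it is \#P-hard, already for periods of primitive graphs.
\end{enumerate}
\end{cor}
\begin{proof}
A minor-closed family that omits a planar graph has bounded treewidth \cite{RS}. So (1) follows from theorem \ref{algthm}, and (2) from theorem \ref{hardthm}.
\end{proof}

The problem is never harder than \#P (remark \ref{upper}). For a finer lower bound we use the hypothesis \#SETH. It states that for every $\delta>0$ there is an $r$
such that the solutions of $r$-CNF formulae in $n$ variables cannot be counted in time $O((2-\delta)^n)$.

\begin{thm}\label{seththm}
Let $d=4$ and assume \#SETH. There is no function $c$ and no algorithm that calculates the periods of primitive graphs of treewidth $k$, up to an error of one, in time $c(k)n^{o(k)}$.
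\end{thm}

\subsection{Ladder networks}
The hard graphs are assembled from the simplest graphical functions, the ladders \cite{UD}. We replace every edge of an auxiliary graph $H$ by a long ladder.
Up to an exponentially small error the period becomes a massive Feynman integral of $H$ in one dimension, which is almost Gaussian.
The coefficients of its expansion in the inverse length of the ladders are, up to a known factor, rational numbers of small height. They can be recovered exactly from polynomially many periods.
After a continuation to ladders of negative length they contain the number of perfect matchings of any given graph. The repeated use of interpolation follows Valiant \cite{Va2}.

\subsection{Limitations}
The algorithm gives digits, not closed forms. The constant in its exponent is large, and we have not implemented it.
Theorem \ref{hardthm} uses one vertex of unbounded valence. We do not prove hardness for the graphs of the $\phi^4$ beta function, in which all valences are at most four.
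The theorem also makes no claim about approximations with few significant digits, such as those in \cite{Bo1}, \cite{Bo2}.

\section{Cutoffs}
In this section and the next, implied constants depend only on $d$.

\subsection{Power counting}
Let $G$ have $V$ vertices. Because (\ref{fdef}) converges, the following two conditions hold \cite[lemma 3.4]{GF}.
\begin{description}
\item[UV] If a set $S$ of at least two vertices contains at most one labeled vertex and spans $E_S$ edges, then $(d-2)E_S<d(|S|-1)$.
\item[IR] If a non-empty set $S$ of unlabeled vertices meets $E'_S$ edges, then $(d-2)E'_S>d|S|$.
\end{description}
We need a version of the convergence proof which is uniform in the graph. It uses a variant of Hepp's sectors \cite{He}.

\begin{lem}\label{tail}
We have $f_G(z)\leq2^{O(n^3)}$. For $M\geq0$, the configurations in which some pair of vertices has a distance outside $[2^{-M},2^M]$ contribute at most $2^{O(n^3)-M/2}$ to (\ref{fdef}).
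\end{lem}
\begin{proof}
Consider a configuration of distinct points. For $j\in\ZZ$ join two vertices if their distance is less than $2^j$, and let $\pi_j$ be the partition into connected components.
Let $j_{uv}$ be the least $j$ for which $u$ and $v$ lie in the same block. Then
\begin{equation}\label{levels}
2^{j_{uv}-1}\leq\|x_u-x_v\|<V2^{j_{uv}}.
\end{equation}
A sector is the set of configurations with given numbers $j_{uv}$. The distances between the labeled vertices lie between $2^{-O(n)}$ and $2^{O(n)}$.
So there is a $j_0=O(n)$ such that these vertices are in three different blocks for $j\leq-j_0$ and in one block for $j\geq j_0$.

Let $r_j$ be the number of blocks of $\pi_j$ without a labeled vertex. Identify the labeled vertices, and choose a spanning tree of the complete graph greedily, in increasing order of $j_{uv}$.
It has $V-3-r_j$ edges with $j_{uv}\leq j$. The differences $x_u-x_v$ along this tree are coordinates with Jacobian one.
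By (\ref{levels}) the volume of the sector is at most the product of $(2V2^{j_{uv}})^d$ over the tree, and the integrand is at most the product of $2^{-(d-2)(j_{uv}-1)}$ over the edges of $G$.
We write
$$j_{uv}=\#\{j\geq0:j<j_{uv}\}-\#\{j<0:j\geq j_{uv}\}$$
and find that the sector contributes at most $2^{O(n^2)-\sum_j\omega_j}$, where
$$
\omega_j=\begin{cases}(d-2)E^{\rm out}_j-dr_j&\text{if }j\geq0,\\ d(V-3-r_j)-(d-2)E^{\rm in}_j&\text{if }j<0.\end{cases}
$$
Here $E_j^{\rm in}$ and $E_j^{\rm out}$ count the edges inside and between the blocks of $\pi_j$. In all cases $|\omega_j|=O(n)$.

For $j\leq-j_0$ the integer $\omega_j$ is the sum of $d(|S|-1)-(d-2)E_S$ over the blocks $S$. It is zero if all blocks are points, and otherwise positive by {\bf UV}.
For $j\geq j_0$ it is zero if $r_j=0$. Otherwise let $S$ be the union of the $r_j$ blocks without labeled vertex. By {\bf UV} these blocks contain at most $d(|S|-r_j)/(d-2)$ edges.
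Subtracting this from {\bf IR} gives $\omega_j\geq1$.

Hence a sector with $\max|j_{uv}|=m$ contributes at most $2^{O(n^2)-m}$. There are at most $(2m+1)^{V^2}\leq2^{O(n^3)+m/2}$ such sectors.
By (\ref{levels}) a distance outside $[2^{-M},2^M]$ forces $m\geq M-V$. Summation over $m$ proves both claims.
\end{proof}

\subsection{Regularization}
\begin{defn}
For $B\geq2$ let $f_{G,B}(z)$ be the integral (\ref{fdef}) with an extra factor $\ee^{-Q_{0v}/B}$ for every unlabeled vertex $v$, and with every propagator $Q^{-\lambda}$ replaced by
\begin{equation}\label{gB}
g_B(Q)=\frac1{\Gamma(\lambda)}\int_0^B\beta^{\lambda-1}\ee^{-\beta Q}\dd\beta.
\end{equation}
\end{defn}
The number $1-Q^\lambda g_B(Q)$ is the tail of the gamma distribution beyond $BQ$. Markov's inequality gives
\begin{equation}\label{gtail}
0\leq1-Q^\lambda g_B(Q)\leq\min\{\lambda/(BQ),\,2^\lambda\ee^{-BQ/2}\}.
\end{equation}

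\begin{prop}\label{cutoff}
One can choose a power of two $B$ with $\log B=O(n^3+N)$ such that $0\leq f_G(z)-f_{G,B}(z)\leq2^{-N-1}$.
\end{prop}
\begin{proof}
The ratio of the two integrands lies in $[0,1]$. If all distances are in $[2^{-M},2^M]$, it is at least $1-(\lambda+1)n2^{2M}/B$.
By lemma \ref{tail} the difference is at most $2^{O(n^3)}(2^{-M/2}+2^{2M}/B)$. Take $B=2^{3M}$ with $M$ a large multiple of $n^3+N$.
\end{proof}
We fix this $B$, which we may assume to exceed the distances between $0,1,z$.

\section{Eliminating vertices}
\subsection{Gaussian mixtures}
From now on we treat the positions of $0,1,z$ as three more variables in $\RR^d$.

\begin{defn}
A mixture of size $A\geq1$ in the points $x_1,\ldots,x_b$ is a function
$$F(x_1,\ldots,x_b)=\int\exp\Big(-\sum_{i<j}c_{ij}Q_{ij}\Big)\dd\mu(c),$$
where $\mu$ is a positive measure of mass at most $A$ on the set $\{c_{ij}\geq0,\ \sum c_{ij}\leq A\}$.
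\end{defn}

\begin{lem}\label{mixlem}
Take any subset of the factors in the integrand of $f_{G,B}$. Integrate their product over any set of vertices $v$ whose factors $\ee^{-Q_{0v}/B}$ belong to the subset.
The result is a mixture of size $A=(2B)^{dn}$.
\end{lem}
\begin{proof}
The measure in (\ref{gB}) has mass at most $2B^\lambda$. In a product masses multiply and the $c_{ij}$ add, so that $\sum c_{ij}\leq nB$. With $c=\sum_ic_i$ we have
$$\int\frac{\dd^dx}{\pi^{d/2}}\exp\Big(-\sum_ic_i\|x-x_i\|^2\Big)=c^{-d/2}\exp\Big(-\sum_{i<j}\frac{c_ic_j}cQ_{ij}\Big).$$
In our case $c\geq1/B$. So an integration multiplies the mass by at most $B^{d/2}$, and it does not increase $\sum c_{ij}$.
\end{proof}

A mixture is invariant under translations, and it extends to an entire function on $(\CC^d)^b$. We use the following two estimates.
\begin{description}
\item[M1] At real points $\|\nabla_{x_i}F\|\leq bA^2$. This follows from $2y\ee^{-y^2}\leq1$.
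\item[M2] Let the $x_i$ be real and $\Delta_i\in\CC^d$ with $\|\Delta_i-\Delta_j\|\leq\|x_i-x_j\|/4$ for all $i,j$. Then $|F(x+\Delta)|\leq A$.
Indeed, the real part of $Q_{ij}$ at $x+\Delta$ is at least $(1-\frac12-\frac1{16})\|x_i-x_j\|^2\geq0$.
\end{description}
Note that the domain in {\bf M2} does not depend on the cutoff.

\subsection{Interpolation}
The nodes of a box in $\RR^D$ are the $q^D$ points whose coordinates are the zeros of the $q$th Chebyshev polynomial, rescaled to the sides of the box. We assume $q\geq3$.

\begin{lem}\label{cheb}
Consider a box with sides $\ell_1,\ldots,\ell_D$. Let $F$ be holomorphic and bounded by $A$ on the concentric polydisc with radii $2\ell_i$.
If the values of $F$ at the nodes are known with error $\eta$, then the interpolating polynomial differs from $F$ on the box by at most $q^{2D}(\eta+A2^{-q})$.
\end{lem}
\begin{proof}
Interpolation in one variable has norm at most $1+\frac2\pi\ln q\leq q$ in the maximum norm \cite{Ri}.
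By Cauchy's estimate the Taylor monomial of $F$ with multi-index $\alpha$ is at most $A4^{-|\alpha|}$ on the box. The monomials with some $\alpha_i\geq q$ add up to at most $AD(4/3)^D4^{-q}$.
All others are reproduced exactly. So the error is at most $q^D\eta+(1+q^D)AD(4/3)^D4^{-q}$, and $2D(4/3)^D\leq3^D$.
\end{proof}

\subsection{Tables}
Let $F$ be a mixture of size $A$ in at most $b$ points, and set $\kappa=12db$. To a non-zero $y\in\RR^d$ we attach the half-open dyadic cube which contains $y$ and whose side $\ell$ fulfills
$\kappa\ell\leq\|y\|<2\kappa\ell$. To $y=0$ we attach the point $\{0\}$.

\begin{defn}
Let $R\geq d$. A cell of range $R$ consists of a spanning tree on the points of $F$ and, for each of its edges, the set attached to a vector $y$ with $y=0$ or $2^{-q}\leq\|y\|\leq2R$.
We use the differences along the edges of the tree as coordinates, so that a cell is a box of configurations modulo translations.
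A table for $F$ of range $R$ and error $\eta$ lists the values of $F$, with error at most $\eta$, at the nodes of all cells of range $R$.
\end{defn}
For each side length there are $O(\kappa^d)$ cubes. Hence a table has
\begin{equation}\label{tablesize}
(b+q+\log R)^{O(b)}
\end{equation}
entries. Every node is a configuration of diameter at most $3bR$.

\begin{prop}\label{lookup}
A table of range $R$ and error $\eta$ gives the value of $F$ at every real configuration of diameter at most $R$ with error at most $q^{O(b)}(\eta+A^22^{-q})$.
\end{prop}
\begin{proof}
Round the points to the lattice $2^{-q}\ZZ^d$. By {\bf M1} this changes $F$ by $O(b^2A^22^{-q})$. Choose a spanning tree of minimal total length.
Its differences $y_e$ determine a cell with sides $\ell_e$ which contains the configuration.
In the polydisc of lemma \ref{cheb} the coordinates of the edge $e$ deviate from $y_e$ by a vector of norm at most $\frac52\sqrt d\,\ell_e\leq\|y_e\|/4b$.
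Because the tree is minimal, every edge on its path from $i$ to $j$ has $\|y_e\|\leq\|x_i-x_j\|$.
So {\bf M2} shows that $|F|\leq A$ on the polydisc, and lemma \ref{cheb} applies.
\end{proof}

\subsection{The algorithm}
\begin{proof}[Proof of theorem \ref{algthm}]
In time $2^{O(k)}n^2$ one finds an elimination order of the core with at most $4k+4$ neighbors at every step \cite[theorem 7.18]{Cy}. Set $b=4k+8$.
We start with the list of the at most $n$ factors in the integrand of $f_{G,B}$. In step $i$ we remove from the list all factors that involve the $i$th vertex $v$,
and we add the integral $F_i$ of their product over $x_v$. The product depends on at most $b$ points. By lemma \ref{mixlem} the product and $F_i$ are mixtures of size $A$.
At the end all factors depend only on $0,1,z$, and their product is $f_{G,B}(z)$.

Let $q$ be a power of two, to be fixed below. We store $F_i$ as a table of range $R_i=(4db)^{n-i}qB$.
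Let $\eta_i$ bound the errors of the first $i$ tables, with $\eta_0=0$. The original factors are evaluated directly with error $A2^{-q}$.
For $g_B$ we use its power series if $BQ\leq q^2$ and (\ref{gtail}) otherwise.

To calculate $F_i$ at a node we put the point 0 at the origin and integrate over $x_v$ on a graded mesh, as in \cite{Sch}.
Due to the factor $\ee^{-Q_{0v}/B}$ the complement of the cube $[-qB,qB]^d$ contributes at most $A^22^{-q}$.
We bisect this cube, and we keep bisecting every subcube of side $\ell$ whose center has distance less than $8d\ell$ from one of the other points.
If such a subcube has $\ell\leq2^{-q}$ we discard it instead. Only $O(b)$ cubes of each size are bisected or discarded.
So the discarded cubes contribute $O(bA2^{-q})$, and $O(b(q+\log B))$ cubes remain.

On each remaining cube the integrand fulfills the assumption of lemma \ref{cheb} in the variable $x_v$, by {\bf M2}. We integrate its interpolating polynomial.
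This requires the integrand at configurations of diameter at most $3bR_i+\sqrt d\,qB\leq4dbR_i$, which is within the range of all earlier tables.
The integrand is a product of at most $n$ factors, each bounded by $A$. We evaluate them with proposition \ref{lookup}. Altogether we obtain
\begin{equation}\label{errorrec}
\eta_i\leq\Lambda(\eta_{i-1}+2^{-q}),\qquad\Lambda=A^{O(n)}q^{O(b)},
\end{equation}
as long as the right hand side is at most one. All arithmetic, including the approximation of the nodes, is done with a number of binary digits which is polynomial in $q$, $n$, and $\log A$.
By {\bf M1} the rounding errors are then covered by (\ref{errorrec}).

The final product has error at most $(2\Lambda)^{n+1}2^{-q}$. We have $\log\Lambda=O(n^2\log B+n\log q)$, where $q$ enters only through its logarithm.
Hence some $q=(n+N)^{O(1)}$ makes the error smaller than $2^{-N-1}$. With proposition \ref{cutoff} we obtain $N$ digits of $f_G(z)$.
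By (\ref{tablesize}) every table has $(n+N)^{O(b)}$ entries, and every entry takes time $(n+N)^{O(b)}$.
\end{proof}

\begin{remark}\label{upper}
For arbitrary graphs one can calculate $N$ digits in polynomial time with an oracle in \#P.
By {\bf M1} a Riemann sum of mesh $2^{-q}$ over the cubes $[-qB,qB]^d$, with $q=(n+N)^{O(1)}$, approximates $f_{G,B}$ sufficiently well.
After rounding and scaling, its terms are non-negative integers which can be calculated in polynomial time. Such a sum is in \#P.
\end{remark}

\section{Ladder networks}
From now on $d=4$.

\subsection{Definition}
Auxiliary graphs $H$ are connected. They may have multiple edges but no self-loops. We write $E$ for the number of edges and $h$ for the number of independent cycles.

\begin{defn}
A host is a graph $H$ in which every vertex has valence two or four. Given integers $n_e\geq4$, replace every edge $e$ of $H$ by a path with $n_e$ edges.
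Then join all vertices of valence two to a new vertex $0$, and label one vertex of $H$ by $1$. The result is the ladder network $G(H,\boldsymbol n)$.
\end{defn}

\begin{lem}\label{primitive}
Ladder networks are primitive.
\end{lem}
\begin{proof}
Let $S$ be a non-empty set of vertices other than 0, and let $\partial S$ be the number of edges of $G\backslash\{0\}$ that leave $S$. Counting half-edges shows that $S\cup\{0\}$ spans $2|S|-\partial S/2$ edges.
This is $2|S|$ for the whole graph and at most $2|S|-1$ otherwise.
The graph $G\backslash\{0\}$ is simple and has no adjacent vertices of valence four. So each of its subgraphs has a vertex of valence at most two.
By induction a subgraph with $V'\geq2$ vertices has at most $2V'-3$ edges.
\end{proof}

\subsection{Reduction to one dimension}
Orient the edges of $H$. A flow is a vector $u\in\RR^E$ which is conserved at every vertex.
Its values on the $h$ edges outside a spanning tree are coordinates on the space of flows, and they define the measure $\dd^hu$.

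\begin{prop}\label{oneD}
If $n_e\geq t\geq4$ for all edges $e$, then
\begin{equation}\label{oneDeq}
\Bigg|\frac{(4\pi)^h}{4^{\sum n_e}}P(G(H,\boldsymbol n))-\int\frac{\dd^hu}{\prod_e(1+u_e^2)^{n_e}}\Bigg|\leq32\,(2\pi)^E4^{-t}.
\end{equation}
\end{prop}
\begin{proof}
We use the Gegenbauer technique \cite{CKT}. Write $x_v=\ee^{\tau_v}\hat x_v$ with $\hat x_v\in S^3$. Then $\dd^4x_v/\pi^2=2\ee^{4\tau_v}\dd\tau_v\dd\hat x_v$, where the sphere has volume one.
If $\theta$ is the angle between $x_u$ and $x_v$, and $\chi_m(\theta)=\sin m\theta/\sin\theta$, then
$$
\frac1{Q_{uv}}=\ee^{-\tau_u-\tau_v}K_1(\tau_u-\tau_v,\theta),\qquad K_1(\tau,\theta)=\sum_{m\geq1}\chi_m(\theta)\ee^{-m|\tau|}.
$$
An edge from $v$ to 0 gives $\ee^{-2\tau_v}$. So the powers of $\ee^{\tau_v}$ cancel at every vertex.

The kernel $K_1$ is integrable on $\RR\times S^3$. The function $\ee^{-m|\tau|}$ has the Fourier transform $2m/(m^2+u^2)$, and the convolution of $\chi_m$ and $\chi_{m'}$ on the sphere is $\delta_{m,m'}\chi_m/m$.
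Therefore integration over the inner vertices of a path with $n$ edges gives
$$
K_n(\tau,\theta)=\frac{4^n}2\sum_{m\geq1}m\chi_m(\theta)\int\frac{\dd u}{2\pi}\frac{\ee^{\ii u\tau}}{(m^2+u^2)^n},
$$
which converges absolutely for $n\geq3$. There remain $E-h$ integrations over the vertices of $H$ other than 1. Each gives a factor of two, and the integrals over the $\tau_v$ force $u$ to be a flow. Hence
\begin{equation}\label{modes}
\frac{(4\pi)^h}{4^{\sum n_e}}P(G(H,\boldsymbol n))=\sum_{\boldsymbol m}s(\boldsymbol m)\int\frac{\dd^hu}{\prod_e(m_e^2+u_e^2)^{n_e}},
\end{equation}
where $s(\boldsymbol m)$ is the angular average of $\prod_em_e\chi_{m_e}$. We have $s(1,\ldots,1)=1$ and $|s(\boldsymbol m)|\leq\prod_em_e^2$.
The integral in (\ref{modes}) is at most $\pi^h\prod_em_e^{2-2n_e}$. So the terms with $\boldsymbol m\neq(1,\ldots,1)$ add up to at most $\pi^h(\zeta(2t-4)^E-1)$.
The claim follows from $\zeta(2t-4)-1\leq2^{5-2t}$.
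\end{proof}

\begin{ex}
If $H$ is a cycle, the ladder network is the wheel with $n=\sum n_e$ spokes. We obtain $K_n(0,0)=\binom{2n-2}{n-1}\zeta(2n-3)$, in agreement with \cite{B2}.
\end{ex}

\subsection{Long ladders}
Let $H$ be any auxiliary graph with weights $w_e$ on its edges. Let $W$ be the diagonal matrix of the weights, and let $C$ be the integer $E\times h$ matrix that expresses a flow in its coordinates.
Set $\Psi=\det C^TWC$. If $\Psi\neq0$ we define the expectation $\langle\cdot\rangle$ of polynomials in the $u_e$ by Wick's rule, with
\begin{equation}\label{Ydef}
\langle u_eu_f\rangle=\tfrac12Y_{ef},\qquad Y=C(C^TWC)^{-1}C^T.
\end{equation}
For positive weights this is the integral against $\pi^{-h/2}\Psi^{1/2}\exp(-\sum w_eu_e^2)\dd^hu$. We define coefficients $a_j$ by the formal series
\begin{equation}\label{adef}
\sum_{j\geq0}a_j(H,w)\epsilon^j=\Big\langle\prod_e\frac{\ee^{w_eu_e^2}}{(1+\epsilon u_e^2)^{w_e/\epsilon}}\Big\rangle
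=\Big\langle\exp\sum_e\sum_{r\geq2}\frac{(-1)^r}r\epsilon^{r-1}w_eu_e^{2r}\Big\rangle.
\end{equation}
The coefficient of $\epsilon^j$ in the exponential has degree at most $4j$ in $u$, and its denominators divide $(2j)!$. Hence
\begin{equation}\label{bdef}
b_j(H,w)=(2j)!\,(2\Psi)^{2j}a_j(H,w)
\end{equation}
is a polynomial in $w$ with integer coefficients and degree at most $j(2E+1)$.

\begin{defn}
A rational number is accessible if it can be calculated exactly, in polynomial time, with an oracle that returns periods of ladder networks up to an error of one.
Weights, matrix entries, and the order $j$ are written in unary.
\end{defn}

\begin{prop}\label{extract}
If $H$ is a host and the $w_e$ are positive integers, then $a_j(H,w)$ is accessible. Only ladder networks with the host $H$ are used.
\end{prop}
\begin{proof}
Let $F(\epsilon,u)=\prod_e(1+\epsilon u_e^2)^{-w_e/\epsilon}$ and $J(\epsilon)=\int F\dd^hu$. For $n_e=tw_e$ the integral in (\ref{oneDeq}) is $t^{-h/2}J(1/t)$.
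So the oracle gives $J(1/t)$ with error $2^{O(E)}t^{h/2}4^{-t}$.

Let $U=\max_e|u_e|$. For complex $|y|\leq1/2$ the real part of $\ln(1+y)/y$ is at least $1/2$. Therefore
\begin{equation}\label{Fbound}
|F(\epsilon,u)|\leq\exp\Big(-\frac12\sum_eu_e^2\Big)\quad\text{for complex }|\epsilon|\leq\frac1{2U^2}.
\end{equation}
Let $K\geq\max\{E,6j\}$ be a large integer, and let $J_K(\epsilon)=\sum_lc_l\epsilon^l$ be the integral of $F$ over $U\leq K$.
It is holomorphic and bounded by $(2\pi)^{h/2}$ for $|\epsilon|\leq1/2K^2$.

For $0<\epsilon\leq1/2K^2$ and $U>K$ we have $F^{1/2}\leq\ee^{-K^2/4}$. By Bernoulli's inequality also $F^{1/2}\leq\prod_e(1+u_e^2/2)^{-1}$. Hence
\begin{equation}\label{e1}
0\leq J(\epsilon)-J_K(\epsilon)\leq2^{O(E)}\ee^{-K^2/4}.
\end{equation}
By (\ref{Fbound}) and Cauchy's estimate the coefficient of $\epsilon^j$ in $F$ is at most $(2U^2)^j\exp(-\frac12\sum u_e^2)$ in absolute value. Integration over $U>K$ gives
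\begin{equation}\label{e2}
|c_j-\pi^{h/2}\Psi^{-1/2}a_j|\leq2^{O(E)}(16j)^j\ee^{-K^2/8}.
\end{equation}

We call the oracle for $t=iK^6$, $i=1,\ldots,K$. By (\ref{e1}) and Cauchy's estimate for $J_K$ this gives the values of the polynomial $\sum_{l<K}c_lK^{-6l}X^l$ at the points $X=1/i$
with error $2^{O(E)}(2K^{-4})^K$. These points lie in $[0,1]$ and have mutual distances at least $K^{-2}$. So Lagrange's formula for the coefficients increases the error by a factor of at most $(2K^2)^K$.
We obtain $c_j$ with error
$$2^{O(E)}K^{6j}(4K^{-2})^K\leq2^{O(E)}(4/K)^K.$$
The number $\Psi$ is a determinant of polynomial length. Together with (\ref{e2}) we see that a polynomially large $K$ determines the integer (\ref{bdef}) with an error less than $1/2$.
\end{proof}

\subsection{Negative weights and higher valences}
We call $H$ even if all its valences are even.

\begin{prop}\label{evenprop}
If $H$ is even and the $w_e$ are arbitrary integers, then $b_j(H,w)$ is accessible. Moreover,
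\begin{enumerate}
\item if $H$ is planar, planar hosts suffice,
\item if $H$ is given with a tree decomposition of width $k$, hosts of treewidth $O(k)$ suffice.
\end{enumerate}
\end{prop}
\begin{proof}
First let $H$ be a host. Then $b_j(H,w+i(1,\ldots,1))$ is a polynomial in $i$. By proposition \ref{extract} its values at $j(2E+1)+1$ consecutive integers $i>\max|w_e|$ are accessible.
We interpolate to $i=0$.

In general we split vertices. We detach three edges from a vertex $v$, attach them to a new vertex, and join the new vertex to $v$ by an edge of weight zero.
Every flow extends uniquely to the new graph, and the new edge does not contribute to $\Psi$ or to (\ref{adef}). So $b_j$ is unchanged, while the valence of $v$ drops by two.
Repeated splitting leads to a host. In case (1) we always take three edges which are consecutive in a planar embedding.

In case (2) we split along the decomposition, as in \cite{MS}. We may assume that its tree is rooted and binary, and that every edge of $H$ is assigned to its own node, whose bag contains both ends.
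For each vertex $v$ we pass upwards through the nodes whose bags contain $v$, carrying a list of at most two half-edges at $v$.
At a node we combine the lists of the children and the half-edge at $v$ of the assigned edge, if there is one. As long as the list has three members, we split them off.
We place the new vertex at the current node and replace the three members by the half-edge of the new edge. At the top node two half-edges remain, and there we place $v$.

Now $O(k)$ vertices are placed at each node. Route every edge of the host along the tree between the places of its ends. Then every edge of the tree is used at most $2(k+1)$ times.
As the new bag of a node take the vertices placed there and the ends of all edges routed through it. This is a tree decomposition of width $O(k)$.
\end{proof}

\subsection{Gaussian moments}
In (\ref{adef}) every edge carries an interaction. We remove it by spreading the flow of an edge over many parallel edges.

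\begin{prop}\label{moments}
Let $H$ be even, with non-zero integer weights and $\Psi\neq0$. For every set $S$ of edges the moment $\langle\prod_{e\in S}u_e^2\rangle$ is accessible.
Statements (1) and (2) of proposition \ref{evenprop} remain valid.
\end{prop}
\begin{proof}
For odd $p$ define a graph $H_p$ as follows. Replace every edge $e$ by a bundle of $p$ parallel edges of weight $pw_e$. If $e\in S$, put one more edge of weight $\mu$ in series with the bundle.
The graph $H_p$ is even. It is planar if $H$ is, and a tree decomposition of width $k\geq2$ extends to it.

Let $u_{e,1},\ldots,u_{e,p}$ be the flows in a bundle and $u_e$ their sum. Then
\begin{equation}\label{bundle}
pw_e\sum_iu_{e,i}^2=w_eu_e^2+pw_e\sum_i(u_{e,i}-u_e/p)^2.
\end{equation}
So at $\mu=0$ the quadratic form of $H_p$ is the direct sum of that of $H$ and one non-degenerate form for each bundle. In particular the determinant $\Psi_\mu$ of $H_p$ has $\Psi_0\neq0$.
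We write $\langle\cdot\rangle_0$ for the expectation at $\mu=0$, and
$$\Theta=\sum_e\sum_{r\geq2}\frac{(-1)^r}r\epsilon^{r-1}R_{e,r},\qquad R_{e,r}=pw_e\sum_iu_{e,i}^{2r}.$$
As formal power series in $\mu$ and $\epsilon$ we have
\begin{equation}\label{mueq}
\Big(\frac{\Psi_0}{\Psi_\mu}\Big)^{1/2}\sum_ja_j(H_p)\epsilon^j=\Big\langle\ee^\Theta\prod_{e\in S}(1+\epsilon u_e^2)^{-\mu/\epsilon}\Big\rangle_0.
\end{equation}
For positive weights this is clear from the Gaussian integrals. It holds in general because all coefficients are rational functions of $w$.

By proposition \ref{evenprop} and interpolation we can calculate $b_j(H_p)$ as a polynomial in $\mu$. So the coefficients of (\ref{mueq}) are accessible.
Substituting $\mu=-\epsilon$ we obtain the coefficients $z_j(p)$ of
$$\sum_jz_j(p)\epsilon^j=\Big\langle\ee^\Theta\prod_{e\in S}(1+\epsilon u_e^2)\Big\rangle_0.$$
From (\ref{bundle}) we get $\langle u_{e,i}u_f\rangle_0=\langle u_eu_f\rangle/p$ and
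$$\langle u_{e,i}u_{f,i'}\rangle_0=\frac{\langle u_eu_f\rangle}{p^2}+\frac{\delta_{e,f}}{2pw_e}\Big(\delta_{i,i'}-\frac1p\Big).$$
A term of $z_j(p)$ has at most $j$ factors $R_{e,r}$ and at most $2j$ Wick contractions. Hence $z_j(p)$ is a Laurent polynomial in $p$ with exponents between $-4j$ and $2j$,
whose coefficients are rational in $w$. From $6j+1$ odd values of $p$ we find its constant term $z_j$.

To identify $z_j$ assume first that the weights are positive. We can write $u_{e,i}=u_e/p+(\xi_i-\overline\xi)/\sqrt{2pw_e}$, where the $\xi_i$ are independent standard Gaussian variables
with average $\overline\xi$. Then
$$R_{e,r}=\frac{w_ep^{2-r}}{(2w_e)^r}\cdot\frac1p\sum_i(\xi_i+\delta)^{2r},\qquad\delta=\sqrt{2w_e/p}\;u_e-\overline\xi.$$
For $p\to\infty$ all moments of $\delta$ tend to zero. By the law of large numbers $R_{e,2}\to3/4w_e$ and $R_{e,r}\to0$ for $r\geq3$, in every $L^s$ with $s<\infty$. Therefore
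\begin{equation}\label{limit}
\sum_jz_j\epsilon^j=\exp\Big(\sum_e\frac{3\epsilon}{8w_e}\Big)\Big\langle\prod_{e\in S}(1+\epsilon u_e^2)\Big\rangle.
\end{equation}
By rationality (\ref{limit}) holds for all weights under consideration. We divide by the exponential and take the coefficient of $\epsilon^{|S|}$.
\end{proof}

\section{Perfect matchings}
\subsection{Doubled graphs}
Let $X$ be a simple graph and $\PM(X)$ its number of perfect matchings. The graph $X[a]$ has $a$ copies of every vertex of $X$, and two copies are adjacent if their originals are.

\begin{lem}\label{double}
Let $X_0$ have $2\nu$ vertices. Let $X_m$ be obtained from $X_0[m]$ by adding $(2m-1)\nu$ new vertices, each joined to all old vertices.
Then $\PM(X_0)$ can be calculated in polynomial time from the numbers $\PM(X_m[2])$, $m=1,\ldots,2\nu+1$.
\end{lem}
\begin{proof}
Let $\rho(a)$ be the number of matchings with $\nu$ edges in $X_0[a]$. If we sort them by their projection to $X_0$, we see that $\rho$ is a linear combination of products of falling factorials of $a$.
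It is a polynomial of degree at most $2\nu$, and $\rho(1)=\PM(X_0)$.
In a perfect matching of $X_m[2]$ the $(4m-2)\nu$ new vertices are matched to old ones, and the remaining $2\nu$ old vertices are matched among themselves.
So $\PM(X_m[2])=((4m-2)\nu)!\,\rho(2m)$, and we interpolate.
\end{proof}

\subsection{Resistor networks}
We regard the weights of $H$ as resistances and choose one vertex as the ground. Let $D$ be the incidence matrix without the column of the ground.
The Laplacian is $L=D^TW^{-1}D$. By the matrix-tree theorem $\Psi=\det L\prod_ew_e$. If this is not zero, the images of $C$ and of $W^{-1}D$ are complementary, and (\ref{Ydef}) becomes
\begin{equation}\label{YL}
Y=W^{-1}-W^{-1}DL^{-1}D^TW^{-1}.
\end{equation}
Every invertible symmetric integer matrix $L$ is the Laplacian of a connected network with weights $\pm1$: use parallel edges of total conductance $-L_{uv}$ between $u$ and $v$,
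and of total conductance $\sum_vL_{uv}$ between $u$ and the ground.

We say that a network represents $X$ if $L$ is invertible and the vertices of $X$ form a set $T$ of its indices such that $1-(L^{-1})_{T,T}$ is the adjacency matrix $M$ of $X$.

\begin{ex}\label{Lex}
The network with
\begin{equation}\label{Lmatrix}
L=\begin{pmatrix}0&1\\1&M-1\end{pmatrix},\qquad L^{-1}=\begin{pmatrix}1-M&1\\1&0\end{pmatrix}
\end{equation}
represents $X$. So does every network whose Laplacian has (\ref{Lmatrix}) as a Schur complement.
\end{ex}

\begin{lem}\label{network}
Let a network with weights $\pm1$ represent $X$. Replace each edge of weight $w$ by two parallel edges of weight $2w$. Then join every vertex of $T$ to the ground by two more edges, of weights $1$ and $-1$.
Let $S$ be the set of the new edges of weight $1$. The resulting graph $H$ is even, it has $\Psi\neq0$, and
$$2^{|T|}\Big\langle\prod_{e\in S}u_e^2\Big\rangle=\PM(X[2]).$$
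\end{lem}
\begin{proof}
All edges of $H$ come in parallel pairs, and the Laplacian has not changed. Orient the edges in $S$ towards the ground. Then (\ref{YL}) gives $Y_{S,S}=M$. The formula is Wick's rule.
\end{proof}

\subsection{Removing crossings}
We use the well-known fact that a crossing of two resistors can be removed by a star-mesh transformation if negative resistances are allowed.

\begin{proof}[Proof of theorem \ref{hardthm}]
Counting perfect matchings is \#P-hard \cite{Va}. By lemmas \ref{primitive} and \ref{double} it suffices to show that $\PM(X[2])$ is accessible with planar hosts.
By lemma \ref{network} and proposition \ref{moments} we only have to represent $X$ in such a way that the graph $H$ of lemma \ref{network} is planar.

Start with the network of (\ref{Lmatrix}). Put its vertices on a circle and the ground outside. All edges to the ground, including those of lemma \ref{network}, can be drawn outside without crossings.
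Draw the other edges inside, with polynomially many simple crossings. Replace each of them by a path with weights $\pm1$ and the same total weight.
We do this in such a way that every crossing lies in a small disc, where two edges of weight 1 join opposite ones of four vertices on the boundary.
The inner vertices of such a path have an invertible Laplacian block because the total weight is not zero. Eliminating them restores the old Laplacian.

In every small disc we delete the two crossing edges and insert a central vertex. We join it to each of the four boundary vertices by four parallel edges of weight 1.
We also join consecutive boundary vertices by edges of weight $-1$. Eliminating the center produces the conductance $4\cdot4/16=1$ between all six pairs of boundary vertices.
The negative edges cancel four of them, and the two diagonals remain. So the new network is planar, and its Laplacian has (\ref{Lmatrix}) as a Schur complement.
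\end{proof}

\subsection{The exponent}
A $k$-expression builds a graph with vertex colors $1,\ldots,k$ by four operations: create a colored vertex, take the disjoint union of two graphs, change a color $i$ into $i'$,
or join all vertices of color $i$ to all vertices of a color $i'\neq i$. We use the following consequence of a theorem of Curticapean and Marx \cite{CM}.
Under \#SETH there is no function $c$ such that the perfect matchings of a graph with $n$ vertices, given by a $k$-expression, can be counted in time $c(k)n^{o(k)}$.

\begin{proof}[Proof of theorem \ref{seththm}]
For $k\geq2$ a $k$-expression for $X_0$ gives $k$-expressions for the graphs $X_m$ of lemma \ref{double}. Let $X$ be one of them.
If two joins in its expression create a common edge, the later one creates all edges of the earlier one, which we delete. So we may assume that every edge is created once.

For every vertex $v$ of $X$ take variables $x_v,y_v$. For every node $t$ of the expression and every color $i$ take variables $\sigma_{t,i},r_{t,i}$.
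We want $\sigma_{t,i}$ to be the sum of the $y_v$ over the vertices of color $i$ at the node $t$. This is expressed by equations $\ell_{t,i}=0$,
where $\ell_{t,i}$ is $\sigma_{t,i}$ minus a possibly empty sum of variables $\sigma$ at the children of $t$, or minus $y_v$ if $t$ creates $v$ with color $i$.
Let $L$ be the symmetric integer matrix of the quadratic form
$$2\sum_vx_vy_v-\sum_vy_v^2+2\sum_{t\text{ joins }i,i'}\sigma_{t,i}\sigma_{t,i'}+2\sum_{t,i}r_{t,i}\ell_{t,i}.$$
The $\ell_{t,i}$ are unitriangular in the $\sigma$, so the block of the variables $\sigma,r$ is invertible. Eliminating them imposes $\ell_{t,i}=0$ and leaves $2x^Ty+y^T(M-1)y$.
By example \ref{Lex} the network of $L$ represents $X$.

This network has a tree decomposition of width $O(k)$ along the expression. The bag of $t$ consists of the variables at $t$ and at its children, the ground, and $x_v,y_v$ if $t$ creates $v$.
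The same decomposition serves for the graph $H$ of lemma \ref{network}. By proposition \ref{moments} the number $\PM(X_0)$ is accessible with hosts of treewidth $O(k)$.
Subdividing edges and adding the vertex 0 keeps the treewidth $O(k)$.
The reduction takes polynomial time with an exponent that does not depend on $k$.
So an algorithm as in the theorem would count perfect matchings in time $c'(k)n^{o(k)}$, which contradicts \#SETH.
\end{proof}

\end{document}
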